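\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\D}{\mathsf D}\newcommand{\K}{\mathsf K}
\newcommand{\KP}[1]{\K(\mathsf{Proj}\,#1)}
\newcommand{\Kac}[1]{\K_{\mathrm{ac}}(\mathsf{Proj}\,#1)}
\newcommand{\Mod}{\mathsf{Mod}\,}
\newcommand{\Lo}{\otimes^{\mathrm L}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\hocolim}{hocolim}\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\HH}{H}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
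\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[Acyclic complexes of projective modules]
{The classification of homotopy categories of acyclic complexes of projective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homotopy categories of acyclic complexes of projective modules over arbitrary rings are shown to be precisely the inverse limits of towers of compactly generated algebraic triangulated categories. Over a countable field, the finitely generated algebras give precisely the limits of towers with countable terms and transition functors.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

There are two structure theorems for large algebraic triangulated categories. The compactly generated ones are the derived categories of DG categories (Keller, \cite{Keller}), and the well generated ones are the localizations of these at sets of objects (Porta, \cite{Porta}).

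The homotopy category $\KP{A}$ of complexes of projective left-modules over a ring $A$ lies somewhere between the two classes. J\o rgensen proved in \cite{Jorgensen} that it is compactly generated if $A$ is coherent and flat left-modules have finite projective dimension. Neeman showed in \cite{NeemanFlat} that right-coherence suffices, that compact generation fails for some rings, and that $\aleph_1$-compact generation always holds.

The category $\KP{A}$ is glued from the derived category $\D(A)$ and the subcategory $\Kac{A}$ of acyclic complexes. The second piece is the new one; for coherent rings it is a large version of the singularity category. This paper determines exactly which triangulated categories it can be.

A \emph{tower} is a sequence
\[
  \D(\cC_0) \longleftarrow \D(\cC_1) \longleftarrow \D(\cC_2) \longleftarrow \cdots
\]
of derived categories of DG categories, connected by derived tensor products with arbitrary DG bimodules. Its limit is the category of compatible sequences of objects, formed at the level of enhancements. The main result, theorem \ref{thm:main}, says the following.

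\begin{quote}\itshape
A triangulated category is equivalent to $\Kac{A}$ for some ring $A$ if and only if it is equivalent to the limit of a tower. The whole category $\KP{A}$ is also the limit of a tower, for every ring $A$.
\end{quote}

So J\o rgensen's theorem holds for all rings up to one inverse limit. In fact, $\KP{A}$ is always the intersection of a descending chain of compactly generated categories. For the acyclic part, nothing stronger is true. The property is strictly stronger than $\aleph_1$-compact generation, by proposition \ref{pro:nonexample}.

The rings which occur need not be large. Over a countable field, the finitely generated algebras give exactly the limits of countable towers, and three generators are enough (theorem \ref{thm:fg}). For instance, the derived category of any variety over such a field is $\Kac{A}$ for an algebra $A$ on three generators.

Some ingredients have precursors. Chen and Yang described the homotopy categories of acyclic complexes over finite dimensional algebras with radical square zero by means of Leavitt path algebras (\cite{ChenYang}; see also \cite{Chen}), and lemma \ref{lem:squarezero} is a relative version of the mechanism behind their result. Theorem \ref{thm:kernel} is a projective counterpart of Krause's derived Auslander formula \cite{KrauseAuslander}, and uses the pure derived category as in \cite{Stovicek}. Lemma \ref{lem:telescopes} is essentially \cite[thm.\ 7.4.1]{KrauseLoc}. Proposition \ref{pro:three} refines Mal'cev's embedding of countable algebras in finitely generated ones. The main work is in sections \ref{sec:connective} and \ref{sec:realization}, which turn arbitrary DG data into an ordinary ring without creating unwanted acyclic complexes.

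The rings constructed here are non-commutative, and they cannot be right-coherent unless the limit is compactly generated. I do not determine which categories occur over commutative or noetherian rings, and I do not treat complexes of injective modules.

\section{Towers and kernels}
\label{sec:towers}

\begin{Setup}
Throughout, $k$ is $\mathbb Z$ or a field, and all rings, categories and functors are $k$-linear. The case $k=\mathbb Z$ covers all rings. Complexes are indexed homologically.

DG categories are small. A module over a DG category $\cC$ is a contravariant DG functor to complexes, and $h_X=\cC(-,X)$. For a covariant module $N$ there is the functor $N\Lo_{\cC}-$, which sends $h_X$ to $N(X)$. A DG functor $F$ gives an induction functor $F_!$ and a restriction functor $F^*$ on derived categories. A small preadditive category $\cP$ is viewed as a DG category in degree zero, and $\Mod\cP$ is its abelian category of modules.

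When limits are formed, $\D(\cC)$ is viewed as a presentable stable $k$-linear $\infty$-category. A functor is \emph{continuous} if it is $k$-linear and preserves colimits.
\end{Setup}

I shall use three standard facts.
\begin{enumerate}
\item[(a)] Each compactly generated stable $k$-linear $\infty$-category has the form $\D(\cC)$. Each continuous functor between such categories which preserves compact objects has the form $F_!$, for suitable choices of the DG categories (\cite{Cohn}).
\item[(b)] Each DG functor can be replaced, up to quasi-equivalence, by one which is surjective on $\Hom$ complexes and whose source has torsion-free $\Hom$ complexes. To do so, take a fibration with cofibrant source in Tabuada's model structure (\cite[sec.\ 2]{Toen}).
\item[(c)] If $\cC$ and $\cC'$ have torsion-free $\Hom$ complexes, then each continuous functor $\D(\cC')\to\D(\cC)$ is the derived tensor product with a DG bimodule (\cite[cor.\ 7.6]{Toen}).
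\end{enumerate}

A \emph{tower} is a sequence of continuous functors $T_m:\D(\cC_{m+1})\to\D(\cC_m)$, $m\geq0$. An object of its limit is a sequence of objects $Z_m$ with equivalences $Z_m\simeq T_mZ_{m+1}$. The mapping complex from $Z$ to $Z'$ is the homotopy fibre of the usual difference map
\begin{equation}
\label{equ:limit}
  \prod_m \mathrm{RHom}(Z_m,Z'_m)\longrightarrow\prod_m\mathrm{RHom}(Z_m,T_mZ'_{m+1}).
\end{equation}
The limit is unchanged by passage to a subsequence.

By a \emph{kernel} I mean a category $\Ker\Phi=\{Z\mid\Phi Z=0\}$, where $\Phi:\D(\cC)\to\D(\cS)$ is continuous and preserves compact objects. A \emph{$\Phi$-telescope} is the homotopy colimit of a sequence $X_0\to X_1\to\cdots$ of compact objects in which $\Phi$ sends each morphism to zero.

\begin{Lemma}
\label{lem:telescopes}
The category $\Ker\Phi$ is the smallest localizing subcategory which contains the $\Phi$-telescopes.
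\end{Lemma}

\begin{proof}
The telescopes are in $\Ker\Phi$, and they form a set up to isomorphism. By Bousfield localization, it is enough to show that an object $Z$ of $\Ker\Phi$ is zero if it receives no non-zero morphism from a telescope.

Write $Z$ as a filtered colimit of compact objects $Z_i$. A morphism $X_0\to Z$ with $X_0$ compact factors through some $Z_i$. Since $\Phi X_0$ is compact and $\colim\Phi Z_i=0$, I can increase $i$ until $\Phi$ kills $X_0\to Z_i$. Set $X_1=Z_i$ and repeat. This factors $X_0\to Z$ through a telescope, so the morphism is zero. Hence $Z=0$.
\end{proof}

\begin{Lemma}
\label{lem:towerkernel}
The limit of a tower is a kernel.
\end{Lemma}

\begin{proof}
Consider the category of sequences $Z_m$ in $\D(\cC_m)$ with arbitrary morphisms $T_mZ_{m+1}\to Z_m$. The evaluation functors $Z\mapsto Z_m$ are continuous and jointly conservative. The $m$th one has the left adjoint
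\[
  X\mapsto(T_0\cdots T_{m-1}X,\ \ldots,\ T_{m-1}X,\ X,\ 0,\ \ldots).
\]
Letting $m$ vary and $X$ run through the representable modules therefore gives a set of compact generators.

Let $\Phi$ send $Z$ to the sequence of cones of the morphisms $T_mZ_{m+1}\to Z_m$. This is a continuous functor to $\prod\D(\cC_m)=\D(\coprod\cC_m)$. It sends the displayed generator to $X$ placed in position $m$, so it preserves compact objects. Its kernel is the limit.
\end{proof}

\section{The homotopy category is a kernel}
\label{sec:kernel}

\begin{Setup}
A small preadditive category $\cP$ is called \emph{regular} if each acyclic complex of projective $\cP$-modules is contractible. In that case every complex of projective modules is K-projective, since the cone of a K-projective resolution by projective modules is contractible. Hence $\KP{\cP}\simeq\D(\cP)$, and derived tensor products with such complexes can be computed termwise.
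\end{Setup}

The following theorem is due to Benson and Goodearl and to Neeman; see \cite{BG} and \cite[rmk.\ 2.15 and thm.\ 8.6]{NeemanFlat}.
\begin{equation}
\label{equ:periodicity}
\parbox{0.8\textwidth}{\itshape Over any ring, an acyclic complex of projective modules with flat cycle modules is contractible.}
\end{equation}

\begin{Lemma}
\label{lem:unital}
Let $\cP$ be a small preadditive category. Then \eqref{equ:periodicity} holds for $\cP$-modules, and there is a ring $A$ with $\Kac{\cP}\simeq\Kac{A}$.
\end{Lemma}

\begin{proof}
Let $I=\bigoplus_{x,y}\cP(x,y)$, with idempotents $e_x$ given by the identity morphisms, and adjoin a unit to get $A=k\oplus I$. The $\cP$-modules are the left $A$-modules $V$ with $IV=V$, and $h_x=Ae_x$. So projective and flat $\cP$-modules are projective and flat over $A$, respectively. This gives the first claim and a full embedding $\Kac{\cP}\to\Kac{A}$.

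The ideal $I=\bigoplus Ae_x=\bigoplus e_xA$ is projective on both sides. The quotient $A/I=k$ is flat on both sides, because $I$ has local units. Let $Z$ be in $\Kac{A}$. Then $IZ=I\otimes_AZ$ is an acyclic complex of projective $\cP$-modules. The complex $Z/IZ$ is an acyclic complex of free $k$-modules, so it is contractible, and its terms are flat over $A$. Thus the cone of $IZ\to Z$ is acyclic and remains so after tensoring with any right-module. Its cycle modules are therefore flat, and it is contractible by \eqref{equ:periodicity}.
\end{proof}

\begin{Lemma}
\label{lem:cokernels}
A small additive category $\cA$ with cokernels is regular.
\end{Lemma}

\begin{proof}
Each finitely presented covariant module $N$ has a resolution
\[
  0\to\cA(X_2,-)\to\cA(X_1,-)\to\cA(X_0,-)\to N\to0,
\]
where $X_2$ is the cokernel of a morphism $X_0\to X_1$. Hence $\Tor_3(N,-)=0$. A cycle module of an acyclic complex of projectives is a second syzygy, so it is flat. Now use \eqref{equ:periodicity}.
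\end{proof}

\begin{Theorem}
\label{thm:kernel}
For each ring $A$, the categories $\KP{A}$ and $\Kac{A}$ are equivalent to kernels.
\end{Theorem}

\begin{proof}
Let $\cA$ be a skeleton of the finitely presented left $A$-modules. Let $F:\cA\to\underline{\cA}$ be the projection modulo morphisms which factor through finitely generated projectives. For a complex $Z$ of $A$-modules, let $YZ$ be the restriction of $\Hom_A(-,Z)$ to $\cA$. The functor $Y$ commutes with filtered colimits, and it identifies projective $A$-modules with summands of coproducts of copies of $h_A$.

By lemma \ref{lem:cokernels}, $Y$ is a full embedding of $\KP{A}$ onto a localizing subcategory of $\D(\cA)$. By the same lemma, $F_!YZ$ can be computed termwise. Since $F_!h_A=0$, the image of $Y$ is contained in $\Ker F_!$.

For the reverse inclusion it is enough, by lemma \ref{lem:telescopes}, to consider an $F_!$-telescope. The compact objects of $\D(\cA)$ are the $YX$ with $X$ a bounded complex over $\cA$. So the telescope comes from chain maps $f_n:X_n\to X_{n+1}$ which become null homotopic over $\underline{\cA}$. Lift the homotopies to $\cA$ and subtract their boundaries from the $f_n$. After this, each component of $f_n$ factors through a finitely generated projective module.

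The telescope is $YL$, where $L=\colim X_n$. Each term of $L$ is a sequential colimit of finitely generated projective modules, so it is flat of projective dimension at most one. Choose a surjection $Q\to L$ with $Q$ a complex of projective modules. The kernel $Q'$ is then a complex of projective modules, and $0\to Q'\to Q\to L\to0$ is termwise pure exact. Hence $YL\cong Y(\operatorname{cone}(Q'\to Q))$ in $\D(\cA)$. This proves $\KP{A}\simeq\Ker F_!$.

Finally, $(YZ)(A)=Z$, so $\Kac{A}$ corresponds to $\Ker F_!\cap h_A^{\perp}$. Since $h_A$ is compact, $h_A^{\perp}$ is closed under colimits. It is compactly generated by the objects $qh_X$, where $q:\D(\cA)\to h_A^{\perp}$ is the reflection. We have $F_!q\simeq F_!$ because $F_!h_A=0$. So the restriction of $F_!$ to $h_A^{\perp}$ is continuous and preserves compact objects, and its kernel is $\Kac{A}$.
\end{proof}

\section{Connective towers}
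\label{sec:connective}

\begin{Setup}
In this section, $\Phi$ is a continuous functor which preserves compact objects. By (a) and (b), I can assume that $\Phi=F_!$ for a DG functor $F:\cC\to\cS$ with these properties: $\cC$ has one object for each isomorphism class of compact objects of $\D(\cC)$, the $\Hom$ complexes of $\cC$ are torsion-free, and $F$ is surjective on $\Hom$ complexes.
\end{Setup}

A DG category is \emph{connective} if its $\Hom$ complexes are zero in negative degrees. An object of its derived category is connective if it has no homology in negative degrees. A functor is connective if it preserves connective objects. For a continuous functor, it is enough to check this on representable modules.

\begin{Construction}
\label{con:Gamma}
Let $I$ be the DG ideal of morphisms killed by $F$, and let $J=\tau_{\geq1}I$. Thus $J$ consists of the cycles of $I$ in degree one and all of $I$ in higher degrees. It is closed under composition.

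Define a DG category $\Gamma$ whose objects are the pairs $x=(X,m)$ with $X$ in $\cC$ and $m\geq0$. The integer $m$ is the \emph{level} of $x$. For $x=(X,m)$ and $y=(Y,n)$, set
\[
  \Gamma(x,y)=
  \begin{cases}
    J(X,Y) & \text{if } m<n,\\
    k\cdot\mathrm{id} & \text{if } x=y,\\
    0 & \text{otherwise.}
  \end{cases}
\]
Then $\Gamma$ is connective with torsion-free $\Hom$ complexes. Forgetting the level gives a DG functor $\pi:\Gamma\to\cC$.

Let $\Gamma_m$ be the full subcategory of objects of level at least $m$. Induction identifies $\D(\Gamma_m)$ with the localizing subcategory $\cL_m$ of $\D(\Gamma)$ generated by the $h_x$ with $x$ in $\Gamma_m$. Put $\cU=\bigcap_m\cL_m$. This is the limit of the tower of inclusions $\D(\Gamma_{m+1})\to\D(\Gamma_m)$, and these functors are connective.
\end{Construction}

\begin{Lemma}
\label{lem:negligible}
Let $W$ be in $\cU$ and let $N$ be a covariant DG $\Gamma$-module. Then $N\Lo_\Gamma W=0$ in each of the following cases.
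\begin{enumerate}
\item $N$ vanishes on all objects of sufficiently large level.
\item Morphisms between distinct objects of $\Gamma$ act as zero on $N$.
\item $N$ has no homology in positive degrees.
\end{enumerate}
\end{Lemma}

\begin{proof}
In case (1), $N\Lo_\Gamma-$ kills the generators of $\cL_m$ for large $m$. In case (2), $N$ is a direct sum of modules which are each supported on a single object, so (1) applies.

In case (3), use that $\Gamma$ is connective. The module $N$ is the union of its submodules $\tau_{\geq-j}N$, and each of these is a finite extension, in the derived category, of suspensions of the modules $\HH_iN$. Morphisms between distinct objects have positive degree, so they act as zero on $\HH_iN$. Hence (2) applies.
\end{proof}

\begin{Theorem}
\label{thm:connective}
The functor $\pi_!$ restricts to an equivalence $\cU\simeq\Ker\Phi$.
\end{Theorem}

\begin{proof}
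Let $W$ be in $\cU$. The value of $F_!\pi_!W$ at an object $S$ is $\cS(S,F\pi-)\Lo_\Gamma W$. This is zero by lemma \ref{lem:negligible}(2), so $\pi_!W$ is in $\Ker\Phi$.

Next, let me show that the unit $W\to\pi^*\pi_!W$ is an isomorphism. At $x=(X,m)$, it is obtained by applying $-\Lo_\Gamma W$ to the morphism $\Gamma(x,-)\to\cC(X,\pi-)$. Let $N$ be the part of $\Gamma(x,-)$ which is supported in levels greater than $m$. There are inclusions of covariant modules
\[
  N\subseteq\Gamma(x,-),\qquad
  N\subseteq J(X,\pi-)\subseteq I(X,\pi-)\subseteq\cC(X,\pi-),
\]
compatible with that morphism. The four quotients are killed by $-\Lo_\Gamma W$. For the first two this follows from case (1) of lemma \ref{lem:negligible}. For the quotient $I/J$ it follows from case (3). The last quotient is $\cS(FX,F\pi-)$, to which case (2) applies. So the unit is an isomorphism, and $\pi_!$ is fully faithful on $\cU$.

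The essential image of $\cU$ is therefore a localizing subcategory of $\Ker\Phi$. By lemma \ref{lem:telescopes}, it remains to see that it contains each $\Phi$-telescope $\hocolim X_n$. Choose $Y_n$ in $\cC$ with $h_{Y_n}\cong\Sigma^nX_n$. The morphism $X_n\to X_{n+1}$ corresponds to a class in $\HH_1\cC(Y_n,Y_{n+1})$ which is killed by $F$. So it lifts to
\[
  \HH_1I(Y_n,Y_{n+1})=\HH_1J(Y_n,Y_{n+1})=\HH_1\Gamma(y_n,y_{n+1}),
\]
where $y_n=(Y_n,n)$. The lifts give morphisms $\Sigma^{-n}h_{y_n}\to\Sigma^{-n-1}h_{y_{n+1}}$. Their homotopy colimit is in every $\cL_m$, and $\pi_!$ sends it to $\hocolim X_n$.
\end{proof}

\section{Realization by a ring}
\label{sec:realization}

\begin{Setup}
In this section, a \emph{bimodule} between preadditive categories is an ordinary one, concentrated in degree zero.
\end{Setup}

The first lemma replaces DG categories by regular preadditive ones. The second replaces complexes of bimodules by bimodules. The third turns the resulting tower into a category of acyclic complexes.

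\begin{Lemma}
\label{lem:retract}
Let $\Gamma$ be a connective DG category with torsion-free $\Hom$ complexes. There is a regular additive category $\cA$ with torsion-free $\Hom$ groups, and there are connective continuous functors
\[
  \D(\Gamma)\stackrel{a}{\longrightarrow}\D(\cA)\stackrel{b}{\longrightarrow}\D(\Gamma)
\]
with $ba\simeq\mathrm{id}$.
\end{Lemma}

\begin{proof}
Let $\cM$ be the abelian category of DG $\Gamma$-modules which are zero in negative degrees, with chain maps as morphisms. The functor $Z\mapsto Z(x)_j$ on $\cM$ is represented by $h_x$ if $j=0$. If $j\geq1$, it is represented by the contractible module $\operatorname{cone}(\mathrm{id}_{\Sigma^{j-1}h_x})$. These objects are small projective generators of $\cM$. So if $\cA_0$ is the full subcategory which they form, then $\cM\simeq\Mod\cA_0$. The $\Hom$ groups of $\cA_0$ are torsion-free.

Totalization by direct sums gives a connective continuous functor $b_0:\D(\cA_0)\to\D(\Gamma)$, which sends an object of $\cM$ to itself. Its right adjoint $a_0$ sends $Z$ to the complex of $\cA_0$-modules $G\mapsto\Hom_\Gamma^\bullet(G,Z)$. This complex is $Z(x)$ at $G=h_x$, and it is contractible at the other objects of $\cA_0$. So $a_0$ is continuous and connective.

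Suppose that $Z$ is concentrated in degree zero. Then the inclusion of zero-cycles $\Hom_{\cM}(-,Z)\to a_0Z$ is a quasi-isomorphism, and applying $b_0$ shows that the counit $b_0a_0Z\to Z$ is an isomorphism. Hence the counit is an isomorphism when $Z$ has bounded homology. If the homology is bounded below, the cone of the counit for $Z$ agrees with that for $\tau_{\geq n}Z$, for every $n$. It is then zero, because both functors are connective. The general case follows from $Z\simeq\hocolim\tau_{\geq-n}Z$.

Let $\cA$ be a skeleton, containing $\cA_0$, of the $\cA_0$-modules $V/tV$, where $V$ is finitely presented and $tV$ is its $k$-torsion submodule. The $\Hom$ groups of $\cA$ are torsion-free. It has cokernels, obtained from the usual ones by factoring out torsion, so it is regular by lemma \ref{lem:cokernels}. The inclusion $i:\cA_0\to\cA$ is full, so $i^*i_!\simeq\mathrm{id}$. Take $a=i_!a_0$ and $b=b_0i^*$.
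\end{proof}

\begin{Lemma}
\label{lem:factor}
Let $\cP$ and $\cP'$ be small preadditive categories with $\cP$ regular. Let $B$ be a complex of bimodules which is zero in negative degrees. Then $B\Lo-:\D(\cP')\to\D(\cP)$ is equivalent to a composite
\[
  \D(\cP')\xrightarrow{M\Lo-}\D(\cQ)\xrightarrow{N\Lo-}\D(\cP),
\]
where $\cQ$ is regular and $M$ and $N$ are bimodules.
\end{Lemma}

\begin{proof}
Let $\cB$ be the abelian category of sequences of chain maps $V^0\to V^1\to\cdots$, where $V^n$ is a complex of $\cP$-modules concentrated in degrees $0,\ldots,n$. For a pair $p=(n,j)$ with $0\leq j\leq n$, the functor $V\mapsto V(p)=V^n_j$ has a left adjoint $G_p:\Mod\cP\to\cB$. The sequence $G_pP$ is zero before stage $n$ and constant from stage $n$ on. There it equals $P$ in degree zero if $j=0$, and $P\stackrel{=}{\to}P$ in degrees $j$ and $j-1$ otherwise. The objects $G_ph_x$ are small projective generators. Let $\cQ$ be the full subcategory which they form, so that $\cB\simeq\Mod\cQ$.

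First, $\cQ$ is regular. Order the pairs $(n,j)$ by increasing $n$ and then by decreasing $j$. Each pair has finitely many predecessors. We have $(G_pP)(p)=P$, and $(G_pP)(q)=0$ for $q<p$. By adjunction, $G_p$ is fully faithful, and morphisms $G_pP\to G_qP'$ are zero unless $q\leq p$.

Let $Z$ be an acyclic complex of projective objects of $\cB$. After adding a contractible complex, I can assume that its terms are coproducts of generators. Then $Z$ is the union of a termwise split chain of subcomplexes $Z_{\leq p}$, with quotients $Z_{\leq p}/Z_{<p}=G_pP_p$ for complexes $P_p$ of projective $\cP$-modules. Suppose inductively that $Z_{<p}$ is contractible. Evaluation at $p$ gives an exact sequence
\[
  0\to Z_{<p}(p)\to Z(p)\to P_p\to0,
\]
so $P_p$ is acyclic. It is contractible because $\cP$ is regular, and hence so is $Z_{\leq p}$. All the inclusions in the chain now split as maps of complexes. So $Z\cong\bigoplus_pG_pP_p$ is contractible.

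Secondly, let $C$ be the functor from $\cB$ to complexes of $\cP$-modules given by $CV=\colim V^n$. It is exact and preserves colimits, so $Z\mapsto\Tot^{\oplus}CZ$ defines a continuous functor $\D(\cQ)\to\D(\cP)$. Let $N$ be the bimodule given by the restriction of $\HH_0C$ to $\cQ$. The natural map $CV\to\HH_0CV$ is a quasi-isomorphism for $V$ in $\cQ$. Hence $\Tot^{\oplus}C\simeq N\Lo-$.

Finally, for $y$ in $\cP'$, let $M(y)$ be the sequence of subcomplexes of $B(y)$ formed by the terms of degree at most $n$. This is a functor $\cP'\to\cB$, that is, a bimodule, and $CM(y)=B(y)$. Hence $\Tot^{\oplus}C(M\otimes Z)=B\otimes Z$ for each K-projective complex $Z$ of projective $\cP'$-modules.
\end{proof}

\begin{Lemma}
\label{lem:squarezero}
Consider a tower $M_m\Lo-:\D(\cP_{m+1})\to\D(\cP_m)$ in which each $\cP_m$ is regular and each $M_m$ is a bimodule. Its limit is equivalent to $\Kac{\cP}$ for a small preadditive category $\cP$.
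\end{Lemma}

\begin{proof}
Form $\cP$ from the disjoint union of the $\cP_m$ by adding the morphisms $\cP(x,y)=M_m(x,y)$ for $x$ in $\cP_m$ and $y$ in $\cP_{m+1}$. The composite of two added morphisms is defined to be zero.

The added morphisms form an ideal with square zero. So each projective $\cP$-module is induced from a sequence of projective $\cP_m$-modules $P_m$. Its restriction to $\cP_m$ is $P_m\oplus(M_m\otimes P_{m+1})$. The morphisms between two such modules are
\[
  \prod_m\Hom(P_m,P'_m)\ \oplus\ \prod_m\Hom(P_m,M_m\otimes P'_{m+1}),
\]
and the composite of two morphisms from the second summand is zero.

It follows that a complex $Z$ of projective $\cP$-modules amounts to a sequence of complexes $Z_m$ of projective $\cP_m$-modules, together with arbitrary chain maps
\[
  \varphi_m:Z_m\longrightarrow\Sigma M_m\otimes Z_{m+1}.
\]
The restriction of $Z$ to $\cP_m$ is the desuspended cone of $\varphi_m$. So $Z$ is acyclic if and only if each $\varphi_m$ is a quasi-isomorphism. The $\Hom$ complex from $Z$ to $Z'$ is the desuspended cone of the difference map
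\[
  \prod_m\Hom^\bullet(Z_m,Z'_m)\longrightarrow\prod_m\Hom^\bullet(Z_m,\Sigma M_m\otimes Z'_{m+1}).
\]

By regularity, all the $Z_m$ and $Z'_m$ are K-projective, so these $\Hom$'s and tensor products are the derived ones. Comparison with \eqref{equ:limit} shows that $Z\mapsto(Z_m,\varphi_m)$ is a fully faithful functor from $\Kac{\cP}$ to the limit of the tower of functors $\Sigma M_m\Lo-$. It is essentially surjective, since an object of the limit can be represented by K-projective complexes of projective modules and chain maps. Replacing $Z_m$ by $\Sigma^mZ_m$ identifies this limit with the limit of the given tower.
\end{proof}

\begin{Theorem}
\label{thm:main}
The following conditions on a triangulated category $\cT$ are equivalent.
\begin{enumerate}
\item $\cT\simeq\Kac{A}$ for a ring $A$.
\item $\cT$ is equivalent to the limit of a tower.
\item $\cT\simeq\bigcap_m\cL_m$, where $\cL_0\supseteq\cL_1\supseteq\cdots$ are localizing subcategories of the derived category of a DG category, each generated by compact objects of that derived category.
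\item $\cT$ is equivalent to a kernel.
\end{enumerate}
For each ring $A$, the category $\KP{A}$ satisfies these conditions.
\end{Theorem}

\begin{proof}
Theorem \ref{thm:kernel} gives (1)$\Rightarrow$(4) and the last statement. Theorem \ref{thm:connective} gives (4)$\Rightarrow$(3). The intersection in (3) is the limit of the tower of inclusions, so (3)$\Rightarrow$(2). Lemma \ref{lem:towerkernel} gives (2)$\Rightarrow$(4).

It remains to prove (4)$\Rightarrow$(1). By theorem \ref{thm:connective}, $\cT$ is the limit of a tower of connective functors $T_m:\D(\Gamma_{m+1})\to\D(\Gamma_m)$, where the $\Gamma_m$ are connective with torsion-free $\Hom$ complexes. Lemma \ref{lem:retract} provides $\cA_m$, $a_m$ and $b_m$. Consider the tower
\[
  \cdots\to\D(\cA_{m+1})\xrightarrow{b_{m+1}}\D(\Gamma_{m+1})
  \xrightarrow{a_mT_m}\D(\cA_m)\xrightarrow{b_m}\D(\Gamma_m)\to\cdots.
\]
Since $b_ma_mT_m\simeq T_m$, its limit is $\cT$. So $\cT$ is also the limit of the subsequence with functors $a_mT_mb_{m+1}:\D(\cA_{m+1})\to\D(\cA_m)$.

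By (c), each of these functors is given by a complex of bimodules. The functor is connective, so the complex has no homology in negative degrees, and by truncation I can take it to be zero in those degrees. Lemma \ref{lem:factor} inserts a term $\D(\cQ_m)$ between $\D(\cA_{m+1})$ and $\D(\cA_m)$. This does not change the limit, and it produces a tower to which lemma \ref{lem:squarezero} applies. So $\cT\simeq\Kac{\cP}$, and lemma \ref{lem:unital} replaces $\cP$ by a ring.
\end{proof}

\section{The finitely generated case}
\label{sec:fg}

\begin{Setup}
In this section, $k$ is a field.
\end{Setup}

\begin{Proposition}
\label{pro:three}
Let $A$ be a non-zero $k$-algebra of countable dimension. There is a $k$-algebra $B$ on three generators which contains $A$, such that
\[
  B\otimes_A-:\Kac{A}\longrightarrow\Kac{B}
\]
is an equivalence.
\end{Proposition}

\begin{proof}
Let $1,a_0,a_1,\ldots$ be a finite or infinite basis of $A$. Form $B$ by freely adjoining $x$, $y$, $z$ to $A$ and imposing one relation $r_i=xy^iz-a_i$ for each $a_i$. Then $x$, $y$, $z$ generate $B$.

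Reduce words in the letters $x,y,z,a_i$ by the multiplication table of $A$ and by the rules $xy^iz\mapsto a_i$. These reductions decrease length. The only ambiguities are the words $a_ia_ja_l$, and they resolve because $A$ is associative. By the diamond lemma \cite{Bergman}, the reduced words are a basis of $B$. Hence, as an $A$-bimodule,
\[
  B=A\oplus(A\otimes_kV\otimes_kA),
\]
where $V$ is spanned by the non-empty reduced words whose first and last letters are among $x,y,z$.

In particular, $B$ is free over $A$ on both sides. So induction and restriction are adjoint functors between $\Kac{A}$ and $\Kac{B}$. For $Z$ in $\Kac{A}$, the unit has cokernel $A\otimes_kV\otimes_kZ$. This is contractible since $Z$ is contractible over $k$, so the unit is an isomorphism.

Let $U$ be the vector space with basis the $r_i$, and let $X$ be the one with basis $x,y,z$. The presentation of $B$ over $A$ gives the exact sequence of $B$-bimodules
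\[
  B\otimes_kU\otimes_kB\stackrel{\alpha}{\longrightarrow}B\otimes_kX\otimes_kB
  \longrightarrow B\otimes_AB\longrightarrow B\longrightarrow0,
\]
in which $\alpha$ is induced by the universal derivation vanishing on $A$; see \cite{BergmanDicks}. The $x$-component of $\alpha$ is
\[
  b\otimes r_i\otimes b'\mapsto b\otimes x\otimes y^izb'.
\]
As $i$ varies and $w$ runs through the reduced words, the words $y^izw$ are reduced and distinct. So $\alpha$ is injective.

All four terms are free right $B$-modules, so the sequence splits over $B$ on the right. For $Z$ in $\Kac{B}$, it therefore gives an exact sequence of complexes of projective modules,
\[
  0\to B\otimes_kU\otimes_kZ\to B\otimes_kX\otimes_kZ\to B\otimes_AZ\to Z\to0.
\]
This is termwise split, and its first two terms are contractible. So the counit is also an isomorphism.
\end{proof}

Now let $k$ be countable. Call a DG category \emph{countable} if it has countably many objects and its $\Hom$ complexes have countable homology. Call a tower countable if its DG categories are countable and its functors send representable modules to modules with countable homology.

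\begin{Theorem}
\label{thm:fg}
Let $k$ be a countable field. The following conditions on a triangulated category $\cT$ are equivalent.
\begin{enumerate}
\item $\cT\simeq\Kac{A}$ for a $k$-algebra $A$ on three generators.
\item $\cT\simeq\Kac{A}$ for a finitely generated $k$-algebra $A$.
\item $\cT$ is equivalent to the limit of a countable tower.
\end{enumerate}
\end{Theorem}

\begin{proof}
Three elementary observations will be used. Over a countable DG category, there are countably many isomorphism classes of compact objects, and their $\Hom$ groups are countable. A module with countable homology is built from countably many suspensions of representable modules; so a continuous functor which sends representables to modules with countable homology preserves countability of homology. Finally, a countable DG category, or a DG bimodule with countable homology between categories with countably many morphisms, has a quasi-isomorphic subobject with countably many elements. To get it, adjoin representing cycles and bounding chains in countably many steps.

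The implication (1)$\Rightarrow$(2) is clear. If (2) holds then $A$ is countable, so the source and target of the functor constructed in theorem \ref{thm:kernel} are derived categories of countable DG categories. If (3) holds, the same is true of the functor constructed in lemma \ref{lem:towerkernel}. In either case, $\cT=\Ker\Phi$ where the DG categories $\cC$ and $\cS$ of section \ref{sec:connective} can be taken countable. The long exact homology sequence shows that $I$ has countable homology, so $\Gamma$ is countable. This proves (2)$\Rightarrow$(3).

For (3)$\Rightarrow$(1), replace $\Gamma$ by a quasi-isomorphic DG subcategory with the same objects and countably many morphisms. Then follow the proof of theorem \ref{thm:main}. The categories $\cA_m$ have countably many objects and morphisms, and all functors in lemma \ref{lem:retract} preserve countability of homology. So the complexes of bimodules can be chosen with countably many elements. The constructions in lemmas \ref{lem:factor}, \ref{lem:squarezero} and \ref{lem:unital} then produce a countable $k$-algebra. Now apply proposition \ref{pro:three}.
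\end{proof}

\section{Examples and a non-example}
\label{sec:examples}

\begin{Remark}
Theorem \ref{thm:main} shows that each of the following categories has the form $\Kac{A}$.

(1) The derived category of any DG category, by the constant tower. For a variety over a countable field, the derived category of quasi-coherent sheaves is that of a countable DG algebra by \cite{BvdB}, so $A$ can be chosen with three generators.

(2) Any retract of some $\D(\cC)$ by continuous functors $a$ and $b$ with $ba\simeq\mathrm{id}$, since this is the limit of the tower whose functors all equal $ab$. Such retracts are the dualizable $k$-linear categories of \cite{Efimov}. They include the derived category of sheaves on a manifold, which may have no non-zero compact objects (\cite{NeemanManifold}).

(3) The quasi-coherent derived category of any scheme which is a countable increasing union of quasi-compact quasi-separated open subschemes, by Zariski descent and \cite{BvdB}.

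(4) The category $\KP{A'}$, for any ring $A'$.
\end{Remark}

By lemma \ref{lem:telescopes}, the categories in theorem \ref{thm:main} are $\aleph_1$-compactly generated, in agreement with Neeman's theorem. The converse fails.

\begin{Proposition}
\label{pro:nonexample}
There is an $\aleph_1$-compactly generated algebraic triangulated category which is not equivalent to $\KP{A}$ or to $\Kac{A}$ for any ring $A$.
\end{Proposition}

\begin{proof}
A non-zero limit of a tower has a non-zero homological functor to abelian groups which preserves coproducts, namely $Z\mapsto\HH_i(Z_m(X))$ for suitable $i$, $m$ and $X$. By theorem \ref{thm:main}, it is enough to find a non-zero category which has no such functor.

Let $R$ be the ring of locally constant functions from the Cantor set to a field. For a point $x$, the localization $R_x$ is a field. It is the colimit of a sequence $R\to R\to\cdots$ whose maps are multiplication by the characteristic functions of a decreasing basis of compact open neighbourhoods of $x$. Let $\cT$ be the quotient of $\D(R)$ by the localizing subcategory generated by all the $R_x$. These objects are $\aleph_1$-compact, so $\cT$ is $\aleph_1$-compactly generated by \cite[thm.\ 4.4.9]{NeemanBook}.

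The Cantor set has no isolated points, so $R$ has no simple submodule. Hence the injective envelope of $R$ is right orthogonal to all suspensions of the $R_x$, and $\cT$ is non-zero.

Let $H$ be a homological functor on $\cT$ which preserves coproducts, and view it as a functor on $\D(R)$. For each $i$, the group $H(\Sigma^iR)$ is an $R$-module. Its localization at $x$ is $H(\Sigma^iR_x)=0$. This holds for all $x$, so $H(\Sigma^iR)=0$. Since $R$ generates $\D(R)$, it follows that $H=0$.
\end{proof}

\end{document}
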